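\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\Ko}{\mathcal K^n_o}
\newcommand{\J}{\mathcal J}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[The super-critical $L_p$ chord Minkowski problem]
{A short solution of the $L_p$ chord Minkowski problem for super-critical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Li and Li solved the $L_p$ chord Minkowski problem for $p<-n-q+1$, $3<q<n+1$ and positive densities by means of a nonlocal Gauss curvature flow. We give a short proof that uses no flow. A weak solution is found by iterating a perturbation of Wulff shapes and applying Brouwer's theorem once. Its smoothness follows from the regularity theory of the classical Minkowski problem. The existence argument applies to all $q>0$ and to every finite measure that dominates a positive multiple of the spherical Lebesgue measure.
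\end{abstract}

\maketitle

\section{Introduction}

Chord measures were discovered by Lutwak, Xi, Yang and Zhang \cite{LXYZ} as the first variations of chord integrals. For $q>0$ and a convex body $K\subset\R^n$, $n\ge2$, the $q$-th chord integral is
\begin{equation}\label{Iq}
I_q(K)=\frac1{n\omega_n}\int_{\Sn}\int_{\theta^\perp}|K\cap(y+\R\theta)|^q\dd y\dd\sigma(\theta).
\end{equation}
Here $|K\cap\ell|$ is the length of a chord, $\omega_n$ is the volume of the unit ball $B$, and $\sigma$ is the Lebesgue measure on $\Sn$. Let $\Ko$ be the space of convex bodies having the origin as an interior point. If $K\in\Ko$ has support function $h_K$ and Gauss map $\nu_K$, its chord measure and its $L_p$ chord measure are
\begin{equation}\label{Fq}
F_q(K,\eta)=\frac{2q}{\omega_n}\int_{\nu_K^{-1}(\eta)}\widetilde V_{q-1}(K,z)\dd\mathcal H^{n-1}(z),
\qquad F_{p,q}(K,\cdot)=h_K^{1-p}F_q(K,\cdot),
\end{equation}
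where $\eta\subset\Sn$ is a Borel set and $\widetilde V_{q-1}$ is the dual quermassintegral \eqref{dual}.

The $L_p$ chord Minkowski problem asks which measures $\mu$ have the form $F_{p,q}(K,\cdot)$. For $\mu=\frac{2q}{\omega_n}f\sigma$ it becomes the nonlocal Monge--Amp\`ere equation
\begin{equation}\label{MA}
\det(\nabla^2h+hI)=\frac{fh^{p-1}}{\widetilde V_{q-1}([h],\overline\nabla h)}\quad\text{on }\Sn,
\end{equation}
where $[h]$ is the Wulff shape of $h$ and $\overline\nabla h(x)=\nabla h(x)+h(x)x$. Accordingly, we call $h_K$ a \emph{weak solution} of \eqref{MA} if $K\in\Ko$ and $F_{p,q}(K,\cdot)=\frac{2q}{\omega_n}f\sigma$.

The case $q=1$ is Lutwak's $L_p$ Minkowski problem \cite{Lut}. Its sub-critical range $p>-n$ was treated by Chou and Wang \cite{CW}. Guang, Li and Wang \cite{GLW} settled the super-critical range $p<-n$ for positive densities, using a Gauss curvature flow and the homology of a space of ellipsoids. For discrete measures and $p<0$, Shan \cite{Shan} recently obtained a homological existence criterion by finite-dimensional critical point theory. For other values of $q$, existence results can be found in \cite{LXYZ,XYZZ,GXZ} when $p\ge0$, and in \cite{Li,HHLW} for some negative $p$.

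Chen, Li and Li \cite{CLL} extended the method of \cite{GLW} to \eqref{MA}. Their main result is the following theorem in the range $3<q<n+1$. The purpose of this paper is to prove it more simply.

\begin{theorem}\label{A}
Let $q>3$ and $p<-n-q+1$. For every positive $f\in C^{1,1}(\Sn)$, equation \eqref{MA} has a positive, uniformly convex solution that belongs to $C^{3,\alpha}(\Sn)$ for all $\alpha\in(0,1)$.
\end{theorem}

We also recover their second theorem, again in a larger range of $q$.

\begin{theorem}\label{B}
Let $q>1$ and $p<-n-q+1$. If $f$ is measurable and $1/\Lambda<f<\Lambda$ for some $\Lambda>0$, then \eqref{MA} has a positive weak solution $h_K$ such that $K$ is strictly convex and $h_K\in C^{1,\alpha}(\Sn)$ for some $\alpha\in(0,1)$.
\end{theorem}

In \cite{CLL}, weak solutions are limits of smooth ones. We go in the opposite direction, and deduce both theorems from an existence result for measures.

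\begin{theorem}\label{C}
Let $q>0$ and $p<-n-q+1$. Let $\mu$ be a finite Borel measure on $\Sn$ with $\mu\ge\sigma/\Lambda$ for some $\Lambda>0$. Then $F_{p,q}(K,\cdot)=\mu$ for some $K\in\Ko$.
\end{theorem}

The proof uses the same functional as \cite{CLL},
\begin{equation}\label{J}
\J(K)=I_q(K)-\frac1p\int_{\Sn}h_K^p\dd\mu,
\end{equation}
and has three steps.
\begin{itemize}
\item The sublevel sets of $\J$ are compact subsets of $\Ko$.
\item If there were no solution, then for every $A$ we could push all of $\Ko$ into $\{\J>A\}$ by a continuous map that is the identity outside a compact set.
\item The image of any such map contains a body whose minimum ellipsoid is $B$. But $\J$ is bounded on these bodies.
\end{itemize}

The blow-up of the functional, and the idea of finding by topology a deformed ellipsoid whose minimum ellipsoid is $B$, are due to \cite{GLW}. The blow-up for chord integrals, and the use of Brouwer's theorem instead of homology, are due to \cite{CLL}. The second step is a deformation lemma of the kind used for saddle point theorems \cite{Rab}, carried out with Aleksandrov's device of perturbing Wulff shapes \cite[\S7.5]{Sch}.

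Our observation is that the deformation need not preserve smoothness or convexity of the support function, because passing to the Wulff shape can only increase $\J$. So the flow is not needed. Neither are its curvature estimates, its long-time existence and convergence, or the boundary regularity of Riesz potentials from \cite{HHL}. Moreover, the ellipsoids in $\Ko$ form a copy of Euclidean space, so no retractions have to be constructed. The only theorems on chord measures that we quote are the variational formula and weak continuity, both of which are also used in \cite{CLL}. Where \cite{CLL} applies Krylov's theory to the flow, we apply Caffarelli's theory to one fixed body.

Section 2 collects the known results that we use. Section 3 proves the regularity of weak solutions. Section 4 carries out the three steps above, and Section 5 deduces the theorems.

\section{Preliminaries}

We refer to \cite{Sch} for the basic theory of convex bodies. The space $\Ko$ carries the Hausdorff metric $\|h_K-h_L\|_{C(\Sn)}$, where $h_K(x)=\max_{z\in K}x\cdot z$ for $x\in\R^n$. We write $S_K(\eta)=\mathcal H^{n-1}(\nu_K^{-1}(\eta))$ for the surface area measure, $S(K)$ for its total mass, and $K|\theta^\perp$ for the orthogonal projection of $K$ onto $\theta^\perp$. Cauchy's formula states that
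\[
\int_{\Sn}\mathcal H^{n-1}(K|\theta^\perp)\dd\sigma(\theta)=\omega_{n-1}S(K).
\]

Let $C^+(\Sn)$ be the set of positive continuous functions, with the uniform norm. The Wulff shape of $h\in C^+(\Sn)$ is
\[
[h]=\{z\in\R^n: z\cdot x\le h(x)\text{ for all }x\in\Sn\}\in\Ko .
\]
One has $h_{[h]}\le h$ and $[h_K]=K$. The maps $h\mapsto[h]$ and $h\mapsto I_q([h])$ are monotone and homogeneous, and hence continuous.

For $z\in K$ let $\rho_{K,z}(u)=\max\{t\ge0:z+tu\in K\}$. The dual quermassintegral in \eqref{Fq} is
\begin{equation}\label{dual}
\widetilde V_{q-1}(K,z)=\frac1n\int_{\{\rho_{K,z}>0\}}\rho_{K,z}^{q-1}\dd\sigma .
\end{equation}
For $q>1$, polar coordinates give
\begin{equation}\label{riesz}
\widetilde V_{q-1}(K,z)=\frac{q-1}{n}\int_K|y-z|^{q-1-n}\dd y .
\end{equation}

\begin{theorem}[{\cite[Theorem 5.5]{LXYZ}, \cite[Theorem 2.2]{XYZZ}}]\label{chord}
Let $q>0$.
\begin{enumerate}
\item[(i)] If $h\in C^+(\Sn)$ and $g\in C(\Sn)$, then
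\[
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}I_q([h+tg])=\int_{\Sn}g\dd F_q([h],\cdot).
\]
\item[(ii)] If $K_j\to K$ in $\Ko$, then $F_q(K_j,\cdot)\to F_q(K,\cdot)$ weakly.
\end{enumerate}
\end{theorem}

Note that $h$ in (i) need not be a support function.

By John's theorem \cite[\S10.12]{Sch}, every convex body $K$ lies in a unique ellipsoid $E(K)$ of least volume, called its minimum ellipsoid. If $z$ is the center of $E(K)$, then
\begin{equation}\label{john}
z+\tfrac1n(E(K)-z)\subset K\subset E(K).
\end{equation}
The map $K\mapsto E(K)$ is continuous on $\Ko$. Indeed, if $K_j\to K$, the ellipsoids $E(K_j)$ are uniformly bounded by \eqref{john}, and $K_j\subset(1+o(1))E(K)$. So each of their limit points is an ellipsoid that contains $K$ and has volume at most that of $E(K)$. By uniqueness it is $E(K)$.

Finally, we recall the regularity theorem for the classical Minkowski problem.

\begin{theorem}[Caffarelli \cite{Ca1,Ca2,Ca3}]\label{caff}
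Let $K$ be a convex body with $S_K=\varphi\sigma$, where $\varphi$ lies between two positive constants.
\begin{enumerate}
\item[(i)] $K$ is strictly convex, and $h_K\in C^{1,\beta}(\Sn)$ for some $\beta\in(0,1)$.
\item[(ii)] If $\varphi\in C^{k,\alpha}(\Sn)$ with $k\in\{0,1\}$ and $\alpha\in(0,1)$, then $h_K\in C^{k+2,\alpha}(\Sn)$, and $\nabla^2h_K+h_KI$ is positive definite with determinant $\varphi$.
\end{enumerate}
\end{theorem}

The cited papers work in Euclidean domains, so we recall the usual translation. For $e\in\Sn$, the convex function $w(y)=h_K(e+y)$ on $e^\perp$ is an Aleksandrov solution of
\[
\det D^2w=(1+|y|^2)^{-\frac{n+1}2}\varphi\Big(\frac{e+y}{|e+y|}\Big).
\]
By \cite{Ca1}, the set where $w$ agrees with a supporting affine function either is a point or has no extreme points. In the latter case it contains a line, which forces $\det D^2w=0$. Thus $w$ is strictly convex, and the interior $C^{1,\beta}$ and $C^{2,\alpha}$ theorems of \cite{Ca3,Ca2} apply. The case $k=1$ follows by Schauder theory. Differentiability of $h_K$ on $\Sn$ is equivalent to strict convexity of $K$.

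\section{Regularity of weak solutions}

Once the body is fixed, the nonlocal term in \eqref{MA} is just a given function of $\overline\nabla h$.

\begin{lemma}\label{reg}
Let $q>1$ and $1/\Lambda<f<\Lambda$, and let $h=h_K$ be a weak solution of \eqref{MA}. Then $K$ is strictly convex and $h\in C^{1,\beta}(\Sn)$ for some $\beta\in(0,1)$. If in addition $q>3$ and $f\in C^{1,1}(\Sn)$, then $h$ is a uniformly convex classical solution, and $h\in C^{3,\alpha}(\Sn)$ for all $\alpha\in(0,1)$.
\end{lemma}

\begin{proof}
For $z\in\R^n$, let $v(z)$ be the right side of \eqref{riesz}. It is the convolution of $\mathbf 1_K$ with a positive, locally integrable kernel, so it is positive and continuous. The definition of a weak solution says that
\begin{equation}\label{weak}
\int_{\nu_K^{-1}(\eta)}v\dd\mathcal H^{n-1}=\int_\eta fh^{p-1}\dd\sigma
\quad\text{for all Borel sets }\eta\subset\Sn.
\end{equation}
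Hence $S_K=\varphi\sigma$ with $\varphi$ between two positive constants, and Theorem \ref{caff}(i) gives the first assertion. Now $\overline\nabla h(x)$ is the only point of $\partial K$ with outer normal $x$. So the left side of \eqref{weak} equals $\int_\eta v(\overline\nabla h)\dd S_K$, and we may take
\begin{equation}\label{phi}
\varphi=\frac{fh^{p-1}}{v(\overline\nabla h)}.
\end{equation}

Suppose that $q>3$ and $f\in C^{1,1}$. The second derivatives of $|y|^{q-1-n}$ are $O(|y|^{q-3-n})$, so this kernel belongs to $W^{2,1}_{\rm loc}(\R^n)$, and $v\in C^2(\R^n)$. Using \eqref{phi} and Theorem \ref{caff}(ii) alternately, we get
\begin{align*}
h\in C^{1,\beta}&\Longrightarrow\varphi\in C^{0,\beta}\Longrightarrow h\in C^{2,\beta}\Longrightarrow\varphi\in C^{1,\beta}\\
&\Longrightarrow h\in C^{3,\beta}\Longrightarrow\varphi\in C^{1,1}\Longrightarrow h\in C^{3,\alpha}\text{ for all }\alpha\in(0,1).
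\end{align*}
Theorem \ref{caff}(ii) also shows that $\nabla^2h+hI>0$ and that \eqref{MA} holds pointwise.
\end{proof}

\section{Properties of the functional and the deformation}

In this section $p$, $q$ and $\mu$ are as in Theorem \ref{C}. Both terms of the functional \eqref{J} are positive and continuous on $\Ko$. We begin with a coordinate-free form of \cite[Lemma 2.2]{GLW} and \cite[Lemma 4.2]{CLL}. This is the only place where super-criticality and the lower bound on $\mu$ are needed.

\begin{lemma}\label{proper}
For every $A>0$, the set $\{K\in\Ko:\J(K)\le A\}$ is compact.
\end{lemma}

\begin{proof}
We write $c$ for positive constants depending only on $n,p,q,\Lambda$. Let $K\in\Ko$, and let $r=\min_{\Sn}h_K$ be attained at $u$. Then $rB\subset K$.

Since $\frac12K+\frac r2B\subset K$, every line that meets $\frac12K$ cuts $K$ in a chord of length at least $r$. By \eqref{Iq} and Cauchy's formula,
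\begin{equation}\label{first}
I_q(K)\ge c\,r^qS(K).
\end{equation}

To estimate the other term of $\J$, consider
\[
D=\{y\in u^\perp:h_K(y)\le r\}.
\]
Let $z+E_0$, with $E_0=-E_0$, be the minimum ellipsoid of $K|u^\perp$ in $u^\perp$. It contains the origin, so $z\in E_0$ and $K|u^\perp\subset2E_0$. Therefore $D\supset\frac r2E_0^\circ$, where $E_0^\circ$ is the polar ellipsoid in $u^\perp$. By John's theorem, $c\,\mathcal H^{n-1}(E_0)\le\mathcal H^{n-1}(K|u^\perp)\le S(K)$. Thus
\[
\mathcal H^{n-1}(D)\ge\Big(\frac r2\Big)^{n-1}\frac{\omega_{n-1}^2}{\mathcal H^{n-1}(E_0)}\ge\frac{c\,r^{n-1}}{S(K)}.
\]
For $y\in D$ put $x=(u+y)/|u+y|$. Then $h_K(x)\le h_K(u)+h_K(y)\le2r$. Also $|y|\le1$, because $h_K(y)\ge r|y|$. So the injective map $y\mapsto x$ has Jacobian $(1+|y|^2)^{-n/2}\ge2^{-n/2}$ on $D$. Since $p<0$ and $\mu\ge\sigma/\Lambda$, we obtain
\begin{equation}\label{second}
-\frac1p\int_{\Sn}h_K^p\dd\mu\ge c\,r^p\,\mathcal H^{n-1}(D)\ge\frac{c\,r^{p+n-1}}{S(K)}.
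\end{equation}

Now let $\J(K)\le A$. The product of \eqref{first} and \eqref{second} gives
\[
A^2\ge c\,r^{p+n+q-1}.
\]
The exponent is negative, so $r\ge r_0$ for some $r_0>0$ independent of $K$. Then \eqref{first} bounds $S(K)$ from above. For any nonzero $\xi\in K$, the body $K$ contains an $(n-1)$-dimensional cone of height $|\xi|$ over an $(n-2)$-dimensional ball of radius $r_0$, so $S(K)\ge c\,r_0^{n-2}|\xi|$. Hence $r_0B\subset K\subset RB$ with $R$ independent of $K$. Blaschke's selection theorem and the continuity of $\J$ finish the proof.
\end{proof}

Next we extend $\J$ to all $h\in C^+(\Sn)$, and introduce a signed measure $\lambda_h$, by
\[
\J(h)=I_q([h])-\frac1p\int_{\Sn}h^p\dd\mu,
\qquad
\lambda_h=F_q([h],\cdot)-h^{p-1}\mu .
\]
Then $\J(h_K)=\J(K)$. We write $\lambda_K$ for $\lambda_{h_K}$, so that $F_{p,q}(K,\cdot)=\mu$ if and only if $\lambda_K=0$. By Theorem \ref{chord}, the map $h\mapsto\lambda_h$ is weakly continuous with locally bounded total variation, and
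\begin{equation}\label{deriv}
\frac{\mathrm d}{\mathrm dt}\J(h+tg)=\int_{\Sn}g\dd\lambda_{h+tg}
\end{equation}
whenever $g\in C(\Sn)$ and $h+tg>0$. Since $h_{[h]}\le h$ and $p<0$, we also have
\begin{equation}\label{wulff}
\J([h])\ge\J(h).
\end{equation}
These facts provide a replacement for the flow.

\begin{lemma}\label{deform}
Let $A>0$, and suppose that $\lambda_K\ne0$ for all $K\in\Ko$. Then there is a continuous map $T:\Ko\to\Ko$, equal to the identity outside a compact set, such that $\J(T(K))>A$ for all $K\in\Ko$.
\end{lemma}

\begin{proof}
For $K\in\Ko$ define
\[
g_K(x)=\int_{\Sn}e^{x\cdot y}\dd\lambda_K(y),\qquad x\in\Sn .
\]
If $K_j\to K$, the functions $g_{K_j}$ are uniformly Lipschitz and converge pointwise to $g_K$. So $K\mapsto g_K$ is continuous from $\Ko$ to $C(\Sn)$. Expanding $e^{x\cdot y}=\sum_\gamma x^\gamma y^\gamma/\gamma!$ over all multi-indices $\gamma$, we find
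\[
\int_{\Sn}g_K\dd\lambda_K=\sum_\gamma\frac1{\gamma!}\Big(\int_{\Sn}x^\gamma\dd\lambda_K(x)\Big)^2>0,
\]
because $\lambda_K\neq0$ and polynomials are dense in $C(\Sn)$.

The set $\mathcal C=\{K\in\Ko:\J(K)\le2A\}$ is compact by Lemma \ref{proper}. The function $(K,t)\mapsto\int g_K\dd\lambda_{h_K+tg_K}$ is defined and continuous near $\mathcal C\times\{0\}$, and is positive on this set. Hence there are $\varepsilon,\delta>0$ such that
\begin{equation}\label{gain}
h_K+tg_K>0\quad\text{and}\quad\int_{\Sn}g_K\dd\lambda_{h_K+tg_K}\ge\delta
\qquad\text{for }(K,t)\in\mathcal C\times[0,\varepsilon].
\end{equation}
Put
\[
\tau(K)=\varepsilon\max\Big\{0,\,1-\frac{\J(K)}{2A}\Big\},
\qquad U(K)=[h_K+\tau(K)g_K].
\]
The map $U:\Ko\to\Ko$ is continuous and is the identity outside $\mathcal C$. By \eqref{wulff}, \eqref{deriv} and \eqref{gain},
\[
\J(U(K))\ge\J(h_K+\tau(K)g_K)\ge\J(K)+\delta\tau(K)\qquad\text{for all }K\in\Ko.
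\]
Thus $U$ never decreases $\J$, and it increases $\J$ by at least $\delta\varepsilon/2$ whenever $\J\le A$. Since $\J>0$, the iterate $T=U^m$ has the required properties for any integer $m>2A/(\delta\varepsilon)$.
\end{proof}

The last lemma is the topological step. It corresponds to \cite[Lemma 4.5]{CLL}.

\begin{lemma}\label{top}
Let $T:\Ko\to\Ko$ be continuous and equal to the identity outside a compact set. Then $E(T(K))=B$ for some $K\in\Ko$.
\end{lemma}

\begin{proof}
The ellipsoids in $\Ko$ form a closed subset $\mathcal E$ of $\Ko$. Each of them can be written uniquely as $e^M(B+z)$, with $M$ a symmetric matrix and $|z|<1$. Its support function is $|e^Mx|+e^Mz\cdot x$, whose even and odd parts determine $(M,z)$ continuously. So we may identify $\mathcal E$ homeomorphically with $\R^N$, $N=n(n+3)/2$, in such a way that $B$ corresponds to $0$.

Under this identification, $K\mapsto E(T(K))$ restricts to a continuous map $\Phi:\R^N\to\R^N$ that is the identity outside a compact set. The continuous map $\xi\mapsto\xi-\Phi(\xi)$ is therefore bounded, and sends a large closed ball into itself. By Brouwer's theorem it has a fixed point. This point is a zero of $\Phi$.
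\end{proof}

\section{Proof of Theorems \ref{A}, \ref{B} and \ref{C}}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that there is no solution, so that $\lambda_K\ne0$ for all $K\in\Ko$. Let $T$ be the map given by Lemma \ref{deform} for
\[
A=I_q(B)+\frac{n^{-p}}{|p|}\,\mu(\Sn).
\]
By Lemma \ref{top}, there is $K\in\Ko$ with $E(T(K))=B$. Then $\frac1nB\subset T(K)\subset B$ by \eqref{john}, and so $\J(T(K))\le A$. This contradicts Lemma \ref{deform}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
In both theorems $f$ lies between two positive constants. Theorem \ref{C}, applied to $\mu=\frac{2q}{\omega_n}f\sigma$, gives a weak solution $h_K$ of \eqref{MA}. It is positive because $K\in\Ko$, and Lemma \ref{reg} gives the stated convexity and regularity.
\end{proof}

\end{document}
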